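\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Z{\mathbf Z}
\def\ba{\mathbf a}
\def\bk{\mathbf k}
\def\bx{\mathbf x}
\def\one{\mathbf 1}
\title{Minimal Self-Joinings of Bounded Constructions\\ by Counting Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
We give a short proof of Ryzhikov's theorem that a non-rigid, totally ergodic, bounded rank-one construction has minimal self-joinings. It rests on one inequality between the masses of products of levels, and it covers self-joinings of every order.

\section{Introduction}

Del Junco, Rahe and Swanson \cite{JRS} proved that the modified Chacon map has minimal self-joinings (MSJ). Ryzhikov \cite{R} extended this to all bounded constructions that are non-rigid and totally ergodic. We reprove his theorem.

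For order two the method is as follows. Let $\nu$ be an ergodic self-joining that is not carried by the graph of a power of $T$, and put $\nu_k=(Id\times T^k)\nu$. We find constants $C,K$ and a set $G$ with $\nu(G)>0$ such that
$$\nu(Z\cap G)\le C\sum_{0<|k|\le K}\nu_k(Z)\quad\text{for all measurable }Z.$$
Distinct ergodic measures are mutually singular, so $\nu=\nu_k$ for some $k\ne0$. The ergodicity of $T^k$ then gives $\nu=\mu\times\mu$.

To get the inequality, take two points in different columns of a tower and slide them together through the successive copies of that tower. If there is room to slide, non-rigidity makes them cross different numbers of spacers. The set $A_j$ of pairs that have room at step $j$ is preserved by the sliding. This yields an inequality with the same set $A_j$ on both sides, which can be summed over the first $j$ at which a pair belongs to $A_j$.

The concluding step, from an extra invariance to the product measure, is that of \cite{JRS}. The earlier proofs obtain this invariance by a passage to the limit. Ryzhikov \cite{R} represents $\nu$ as a local weak limit of off-diagonal measures and distinguishes cases by the position of the shifted tower. Gao and Hill \cite{GH} use generic points and canonical generating sequences, for constructions with no spacers over the last column. Danilenko \cite{D} gives a detailed proof in the general case, also by generic points. In \cite{R} and \cite{GH} the higher orders are then deduced from order two by a separate general theorem.

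The summation replaces all of this. We need no generic points, no approximation of joinings by off-diagonals, and no estimates of how long two orbit segments overlap. Spacers over the last column require no special treatment, because only three steps are inspected at a time. Nothing beyond textbook facts on ergodicity and weak mixing is assumed.

Several ingredients are borrowed. Lemma 1 is essentially the easy half of the rigidity criterion in \cite{D}; see also \cite{GH1}. Spacer sequences are compared with their shifts in \cite{GH}. Boxes, the special role of the two extreme columns, and induction on the order by means of an extra invariance occur in work on the infinite Chacon map \cite{JRR,D1}, where they are combined with orbit averages. Exhaustion by first occurrence is a familiar device for finding essential values of cocycles (see \cite{S} for that theory). The contribution of this note is the inequality of Lemma 2 and its summation in Lemma 4.

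\section{Rank-one constructions}

A construction is given by integers $h_1\ge1$, $r_j\ge2$ and $s_j(0),\dots,s_j(r_j-1)\ge0$. The \emph{$j$-tower} $X_j$ is the union of $h_j$ disjoint intervals
$$E_j,\ TE_j,\ \dots,\ T^{h_j-1}E_j,$$
called its \emph{levels}. At step $j$ it is cut into $r_j$ columns of equal width, numbered $0,\dots,r_j-1$. Column $i$ receives $s_j(i)$ new levels (spacers) on top, and the columns are stacked in order to form the $(j+1)$-tower.

The construction is \textbf{bounded} if $r_j\le r$ and $s_j(i)\le s$ for all $j,i$. Then $X=\bigcup_jX_j$ has finite Lebesgue measure. We normalize it to a probability $\mu$ and discard a null set, so that $T$ is an automorphism of $(X,\mu)$. Each level is a union of levels of any later tower, and each measurable set is approximated by unions of levels of the $j$-tower as $j\to\infty$.

For $x\in X_j$ let $i_j(x)$ be the number of the column containing $x$. Note that
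\begin{equation}\label{orbit}
i_j(x)=i_j(y)\ \text{ for all large } j\quad\Longrightarrow\quad y=T^dx\ \text{ for some } d\in\Z.
\end{equation}
Indeed, the height of $y$ in the $j$-tower minus that of $x$ is then eventually a constant $d$. So $T^dx$ and $y$ share a level in every late tower, and the lengths of the levels tend to zero.

\medskip\noindent\textbf{Merging steps.}
The steps $j,\dots,j+M-1$ can be performed as a single step. It has between $2^M$ and $r^M$ columns, each with at most $Ms$ spacers. Merging steps, or starting from a later tower, does not change $T$.

Call step $j$ \emph{flat} if $s_j(0)=\dots=s_j(r_j-2)$; the last column is ignored. For example, the classical Chacon map has flat steps with spacers $(0,1)$, but two of them merge into the non-flat step $(0,1,0,2)$. Recall that $T$ is \emph{rigid} if $T^n\to Id$ along some sequence $n\to\infty$.

\begin{lemma}
Let $T$ be a bounded non-rigid construction and let $q\ge2$. Then $T$ is given by a bounded construction in which no step is flat and $r_j\ge3q$ for all $j$.
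\end{lemma}

\begin{proof}
Suppose that for infinitely many $M$ there is $j=j(M)\ge M$ such that the steps $j,\dots,j+M-1$ merge into a flat step. Let $n_M$ be $h_j$ plus the common number of spacers in this step. Then $T^{n_M}$ carries each of its columns, except the last, onto the next one, and keeps the points of these columns on their levels of the $j$-tower. Hence $\mu(T^{n_M}A\setminus A)\le2^{-M}$ for every union $A$ of such levels. Since $j(M)\to\infty$, we get $n_M\to\infty$ and $T^{n_M}\to Id$, a contradiction.

So we can fix $M$ with $2^M\ge3q$ for which no such $j$ exists. Start from the $M$-tower and merge the steps in groups of $M$.
\end{proof}

\section{Joinings}

For $\bk\in\Z^q$ write $T^{\bk}=T^{k_1}\times\dots\times T^{k_q}$, and put $\one=(1,\dots,1)$. A \emph{self-joining of order $q$} is a $T^{\one}$-invariant probability measure on $X^q$ all of whose marginals are $\mu$. It is \emph{ergodic} if it is ergodic for $T^{\one}$. It is \emph{off-diagonal} if it is the image of $\mu$ under a map $x\mapsto(T^{d_1}x,\dots,T^{d_q}x)$.

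Following Rudolph \cite{Ru}, we say that $T$ has \textbf{minimal self-joinings} if every ergodic self-joining, of any order, is a product of off-diagonal measures over the blocks of some partition of the coordinates. A one-element block contributes the factor $\mu$.

\begin{theorem}[Ryzhikov \cite{R}]
A bounded rank-one construction $T$ that is not rigid, and whose non-zero powers are all ergodic, has minimal self-joinings.
\end{theorem}

Call a self-joining $\nu$ \emph{free} if it vanishes on all the sets
$$\{\bx\in X^q:\ x_l=T^dx_m\},\qquad l\ne m,\quad d\in\Z.$$
These sets are invariant. So if $\nu$ is ergodic and not free, one of them has full measure. In that case $\nu$ is a product of off-diagonals as soon as its projection omitting $x_l$ is one. It therefore suffices to prove that \emph{every free ergodic self-joining of order $q\ge2$ equals $\mu^{\otimes q}$}.

\section{Sliding a box shifts a joining}

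In this section and the next we fix $q\ge2$ and a construction given by Lemma~1, with bounds $r$ and $s$. Let $\mathcal K$ be the finite set of \emph{non-constant} vectors $\bk\in\Z^q$ with all $|k_l|\le3sr^3$. For a self-joining $\nu$ of order $q$ put
$$\nu_{\bk}(B)=\nu(T^{-\bk}B),\qquad \bar\nu=\sum_{\bk\in\mathcal K}\nu_{\bk}.$$
A \emph{$j$-box} is a product of $q$ levels of the $j$-tower.

Fix $j$. The steps $j,j+1,j+2$ together cut the $j$-tower into $N=r_jr_{j+1}r_{j+2}\le r^3$ thin columns. A point $x\in X_j$ lies in the thin column with number
$$a_j(x)=i_j(x)+r_j\,i_{j+1}(x)+r_jr_{j+1}\,i_{j+2}(x).$$
Let $b(a)$ be the height in the $(j+3)$-tower at which thin column $a$ begins. Then
$$b(a+1)-b(a)=h_j+\sigma(a),\qquad 0\le\sigma(a)\le3s,$$
where $\sigma(a)$ is the number of spacers between thin columns $a$ and $a+1$. In particular,
\begin{align}
\sigma(a)&=s_j(e) &&\text{if } a\equiv e \pmod{r_j},\quad 0\le e\le r_j-2,\label{inner}\\
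\sigma(r_ji+r_j-1)&=s_j(r_j-1)+s_{j+1}(i) &&\text{if } 0\le i\le r_{j+1}-2.\label{outer}
\end{align}

Call a vector $\ba\in\{0,\dots,N-1\}^q$ \emph{active} if its coordinates are not all congruent modulo $r_j$ and
\begin{equation}\label{room}
\max_l a_l-\min_l a_l\le N-r_jr_{j+1}.
\end{equation}
Let $A_j$ be the set of $\bx\in X_j^q$ for which $(a_j(x_1),\dots,a_j(x_q))$ is active. It is a union of $(j+3)$-boxes.

\begin{lemma}
For every self-joining $\nu$ of order $q$ and every union $Z$ of $j$-boxes,
$$\nu(Z\cap A_j)\le r^3\,\bar\nu(Z\cap A_j).$$
\end{lemma}

\begin{proof}
Let $\ba$ be active. Call $t\in\Z$ \emph{admissible} if $\ba+t\one\in\{0,\dots,N-1\}^q$. For such $t$ the vector $\ba+t\one$ is active too. Put
$$k_l=b(a_l+t)-b(a_l)-th_j.$$
Up to sign, $k_l$ is a sum of $|t|<N$ values of $\sigma$, so $|k_l|\le3sr^3$.

We claim that $\bk$ is non-constant for some admissible $t$. Suppose not. Let $a_m$ be the smallest coordinate of $\ba$, and choose $l$ such that $p=a_l-a_m$ is not divisible by $r_j$. By \eqref{room}, every $u$ with $0\le u<r_jr_{j+1}$ has the form $a_m+t$ with $t$ admissible. For all these $u$, the equality $k_l=k_m$ says that $b(u+p)-b(u)=b(a_l)-b(a_m)$. Comparing consecutive values of $u$ gives
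$$\sigma(u)=\sigma(u+p),\qquad 0\le u\le r_jr_{j+1}-2.$$
Take $u=r_ji+r_j-1$ with $0\le i\le r_{j+1}-2$. The residue $e$ of $u+p$ modulo $r_j$ does not depend on $i$, and $e\ne r_j-1$. By \eqref{inner} and \eqref{outer},
$$s_j(r_j-1)+s_{j+1}(i)=s_j(e)\quad\text{for all these } i.$$
Thus step $j+1$ is flat. This contradiction proves the claim.

We may assume that $Z=\prod_lT^{g_l}E_j$ is a single $j$-box. Then $Z\cap A_j$ is the disjoint union, over active $\ba$, of the boxes
$$Z(\ba)=\prod_lT^{g_l+b(a_l)}E_{j+3}.$$
For each active $\ba$ choose $t$ as in the claim, and put $\ba'=\ba+t\one$. Then $\bk\in\mathcal K$ and $Z(\ba')=T^{\bk}T^{th_j\one}Z(\ba)$. Since $\nu$ is $T^{\one}$-invariant,
$$\nu(Z(\ba))=\nu_{\bk}(Z(\ba'))\le\bar\nu(Z(\ba')).$$
Sum over $\ba$. Each $\ba'$ is active and arises from at most $N\le r^3$ vectors $\ba$.
\end{proof}

\section{Free ergodic joinings have an extra invariance}

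\begin{lemma}
If $\nu$ is a free self-joining of order $q$, then the points that lie in infinitely many $A_j$ form a set of $\nu$-measure at least $1/3$.
\end{lemma}

\begin{proof}
Let $D_j$ be the set of $\bx\in X_j^q$ for which $i_j(x_1),\dots,i_j(x_q)$ are not all equal. Let $W_j\subset D_j$ be the set where these numbers include both $0$ and $r_j-1$. Column $0$ has measure at most $1/r_j$, so $\nu(W_j)\le q/r_j\le1/3$.

If $\bx\in D_j\setminus W_{j+2}$, the numbers $i_{j+2}(x_l)$ differ by at most $r_{j+2}-2$. The numbers $a_j(x_l)$ then differ by less than $(r_{j+2}-1)r_jr_{j+1}$, which gives \eqref{room}. They are not all congruent modulo $r_j$, because $\bx\in D_j$. Hence
$$D_j\setminus A_j\subset W_{j+2}\subset D_{j+2}.$$

By \eqref{orbit} and freeness, almost every $\bx$ lies in infinitely many $D_j$. If such a point lies in only finitely many $A_j$, these inclusions place it in $W_j$ for all large even $j$, or for all large odd $j$. By Fatou's lemma each of these two events has measure at most $1/3$.
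\end{proof}

\begin{lemma}
If $\nu$ is a free ergodic self-joining of order $q$, then $\nu=\nu_{\bk}$ for some $\bk\in\mathcal K$.
\end{lemma}

\begin{proof}
By Lemma 3 there is a residue class $J$ modulo $3$ such that the set $G$ of points lying in $A_j$ for infinitely many $j\in J$ has $\nu(G)>0$.

Let $Z$ be a union of $n$-boxes. For $j\in J$ with $j\ge n$ put
$$Z_j=Z\setminus\bigcup_{j'\in J,\ n\le j'<j}A_{j'}.$$
Here $j'+3\le j$, so $Z_j$ is a union of $j$-boxes. The sets $Z_j\cap A_j$ are disjoint subsets of $Z$, and they cover $Z\cap G$. By Lemma 2,
$$\nu(Z\cap G)\le\sum_j\nu(Z_j\cap A_j)\le r^3\sum_j\bar\nu(Z_j\cap A_j)\le r^3\,\bar\nu(Z).$$

The marginals of the finite measure $\nu+\bar\nu$ are multiples of $\mu$. So every measurable subset of $X^q$ is approximated in this measure by unions of $n$-boxes, and $\nu(Z\cap G)\le r^3\bar\nu(Z)$ holds for all measurable $Z$. Since $\nu(G)>0$, the measure $\nu$ is not singular to $\bar\nu$. Hence it is not singular to some $\nu_{\bk}$, $\bk\in\mathcal K$. As $T^{\bk}$ commutes with $T^{\one}$, both $\nu$ and $\nu_{\bk}$ are ergodic invariant probability measures for $T^{\one}$. Therefore they are equal.
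\end{proof}

\section{Proof of the theorem}

We show by induction on $q\ge2$ that a free ergodic self-joining $\nu$ of order $q$ is $\mu^{\otimes q}$. By Lemmas 1 and 4, $\nu$ is invariant under $T^{\bk}$ for a non-constant $\bk$. Subtracting $k_1\one$, we may assume that $k_1=0$. Then the sets
$$I=\{l:\ k_l=0\},\qquad I'=\{l:\ k_l\ne0\}$$
are both non-empty. Each of the projections of $\nu$ to $X^I$ and $X^{I'}$ is either $\mu$ or a free ergodic self-joining of smaller order. So they are $\mu^{\otimes I}$ and $\mu^{\otimes I'}$.

The map $R=\prod_{l\in I'}T^{k_l}$ is ergodic for $\mu^{\otimes I'}$. For $q=2$ this is the hypothesis on the powers of $T$. For $q>2$ we use the case $q=2$, already proved. Almost all ergodic components of $\mu\times\mu$ are free self-joinings, so they equal $\mu\times\mu$. Thus $T$ is weakly mixing, and every product of its non-zero powers is ergodic.

For measurable $B\subset X^I$, the measure $\nu(B\times\,\cdot\,)$ on $X^{I'}$ is $R$-invariant and bounded above by $\mu^{\otimes I'}$. By ergodicity it is a multiple of $\mu^{\otimes I'}$, and its total mass is $\mu^{\otimes I}(B)$. Hence $\nu=\mu^{\otimes q}$. \qed

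\section{Related remarks and a problem}

\noindent 1. Total ergodicity is used only in Section 6. For any bounded non-rigid construction, Lemma 4 shows that an ergodic self-joining of order two is either off-diagonal or invariant under some $Id\times T^k$, $k\ne0$. Compare \cite[Theorem M]{D}.

\medskip\noindent 2. A mildly mixing map is non-rigid and totally ergodic, so the theorem contains Thouvenot's conjecture for bounded constructions, as in \cite{R}. Boundedness cannot be dropped: Chaika and Robertson \cite{CR} built a mildly mixing rank-one map without MSJ.

\medskip\noindent 3. An aside in \cite{R} suggests widening the notion of a bounded construction, so that only $r_j$ and the differences $s_j(i+1)-s_j(i)$ are bounded. Merging steps does not preserve this condition, and we make no claim about that wider class. Does Lemma 2 have an analogue there?

\end{document}
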